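\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cali}{\mathcal I}
\newcommand{\calp}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\alf}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\laz}{\lambda\to 0^+}
\newcommand{\volcic}{Vol\v ci\v c}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{rem}{Remark}

\title{A short proof of the infinite interval version of Kakutani's equidistribution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pollicott and Sewell extended Kakutani's equidistribution theorem to interval splitting by any countable partition of finite entropy. We give a short elementary proof of their theorem, in which renewal theory is replaced by a symmetry and a fourth moment estimate. The same symmetry removes the Diophantine hypothesis from their logarithmic discrepancy estimate and improves its exponent.
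\end{abstract}

\section{Introduction}

The best known examples of uniform distribution, such as Weyl's sequence $n\alf \pmod 1$ with $\alf$ irrational \cite{weyl}, come from arithmetic. Those in this note come from repeatedly cutting up the longest available interval. We write $\|J\|$ for the length of an interval $J$, and say that a sequence of finite subsets of $[0,1]$ \textit{becomes uniformly distributed} if, for each interval $J\subset[0,1]$, the proportion of points in $J$ tends to $\|J\|$. By a \textit{partition} we mean a finite or countable family of non-degenerate closed subintervals of $[0,1]$ with disjoint interiors and total length $1$.

\subsection{Interval substitutions with finitely many intervals}

Fix a partition $\calp$ with at least two intervals.

\begin{defn}[Substitution scheme]
Let $\calp_0=\{[0,1]\}$. To form $\calp_{n+1}$, \textit{split} each longest interval of $\calp_n$, that is, replace it by a scaled and translated copy of $\calp$.
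\end{defn}

Kakutani \cite{kakutani} settled the case of two intervals.

\begin{thm*}[Kakutani]
If $\calp=\{[0,\alf],[\alf,1]\}$ with $0<\alf<1$, then the endpoints of the intervals of $\calp_n$ become uniformly distributed.
\end{thm*}

Adler and Flatto \cite{adler-flatto} gave another proof, which \volcic{} \cite{volcic} extended to every finite $\calp$. He takes a weak limit of the empirical measures, bounds its density using the shortest interval of $\calp$, and shows that the density is constant by the Hewitt--Savage zero-one law \cite{hewitt-savage}. Smilansky \cite{smilansky} treated higher dimensional schemes by counting paths in weighted graphs.

\subsection{Interval substitutions with infinitely many intervals}

An infinite $\calp$ has no shortest interval, and already has infinitely many endpoints. One therefore considers the finite set $L_n$ of left endpoints of the intervals split in forming $\calp_1,\dots,\calp_{n+1}$. Our purpose is to give a simple proof of the following result \cite[Theorem 1]{ps}.

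\begin{thm}[Pollicott--Sewell]\label{thm:main}
If $H:=-\sum_{I\in\calp}\|I\|\log\|I\|$ is finite, then $L_n$ becomes uniformly distributed as $n\to\infty$.
\end{thm}

The proof in \cite{ps} finds the asymptotic number of split intervals from a renewal equation. It uses the Erd\H os--Feller--Pollard theorem \cite{efp} when the lengths in $\calp$ are all powers of one number, and Blackwell's theorem \cite{blackwell} when they are not. We need no such asymptotic formula, and do not separate these cases. Intervals are labelled by words, and the length of an interval does not depend on the order of the letters. So the proportion of split intervals whose label \textit{begins} with a given letter equals the average \textit{frequency} of that letter in the labels, and this is controlled by the fourth moment of a binomial variable. The deepest tool used is dominated convergence for series.

The coding by words, Lemma \ref{lem:points} and the final packing argument follow \cite{ps}, and are proved again here. Permuting letters also underlies \volcic's use of the zero-one law. The fourth moment bound is the one in Cantelli's proof of the strong law of large numbers (see \cite[\S2.3]{durrett}), and comparing the number of atypical words with a lower bound for the total is familiar from large deviation arguments for periodic orbits, as in Kifer \cite{kifer}. Our contribution is the combination of these ideas in Lemmas \ref{lem:lower} and \ref{lem:ratio}.

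Section 2 fixes notation and Section 3 proves Theorem \ref{thm:main}. Section 4, which is not needed for that proof, applies the method to discrepancy.

\section{Words and similarities}

Write $\calp=\{T_i[0,1]\}_{i\in\cali}$, where $T_i(x)=T_i(0)+\alf_ix$. Then $\sum_i\alf_i=1$ and $\theta:=\max_i\alf_i<1$. For a word $w=i_1\cdots i_n\in\cali^n$, $n\ge0$, put
\[
\alf_w=\alf_{i_1}\cdots\alf_{i_n},\qquad T_w=T_{i_1}\circ\cdots\circ T_{i_n},\qquad I_w=T_w[0,1).
\]
The empty word $\emptyset$ has $\alf_\emptyset=1$ and $I_\emptyset=[0,1)$. By induction on $n$, the intervals $I_w$, $w\in\cali^n$, are disjoint, have lengths $\alf_w\le\theta^n$, and cover almost all of $[0,1]$. Since $I_{wi}\subset I_w$, two intervals $I_v$ and $I_w$ meet only if one of the two words is a prefix of the other.

\begin{defn}[$A_\la$, $N(\la)$, $X_\la$, $\mu_\la$]
For $\la>0$, let
\[
A_\la=\{w:\alf_w\ge\la\},\qquad N(\la)=|A_\la|,\qquad X_\la=\{T_w(0):w\in A_\la\}.
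\]
For $\la\le1$, let $\mu_\la$ be the uniform probability measure on $X_\la$.
\end{defn}

The set $A_\la$ is finite, since its words have boundedly many letters, drawn from a finite set. Thus the values of $\alf_w$ form a sequence $1=\la_0>\la_1>\cdots$ tending to $0$. A proper prefix of a word labels a strictly longer interval, so by induction the intervals split in forming $\calp_{n+1}$ are exactly the $T_w[0,1]$ with $\alf_w=\la_n$. Hence $L_n=X_{\la_n}$.

\section{Proof of Theorem 1}

Assume that $H=-\sum_i\alf_i\log\alf_i<\infty$. We must show that $\mu_\la(J)\to\|J\|$ as $\laz$, for every interval $J\subset[0,1]$.

We begin by passing from points to words. At most one letter $o$ has $T_o(0)=0$. If it exists, put $\beta=\alf_o$. Otherwise put $\beta=0$ and read $A_{\la/\beta}$ as empty.

\begin{lem}\label{lem:points}
The map $w\mapsto T_w(0)$ is a bijection from $A_\la\setminus A_{\la/\beta}$ to $X_\la$.
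\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:points}]
If $T_v(0)=T_w(0)$, then $I_v$ meets $I_w$, so we may suppose that $w=vu$. Then $T_u(0)=0$, which forces every letter of $u$ to be $o$. If there is no such letter, we are done. Otherwise the words representing a given point of $X_\la$ are $v,vo,voo,\dots$ for some $v\in A_\la$, and exactly one of them labels an interval with length in $[\la,\la/\beta)$.
\end{proof}

The entropy hypothesis enters only through the following crude bound.

\begin{lem}\label{lem:lower}
There is $c>0$ such that $N(\la)\ge c/\la$ for all $\la\in(0,1]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
For each letter $i$, let $m_i$ be the total length of the intervals $I_{wi}$ with $\alf_{wi}<\la\le\alf_w$. Almost every point lies in exactly one interval of this kind, namely the first $I_v$ containing it that is shorter than $\la$. So $\sum_im_i=1$.

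We bound $m_i$ in two ways. It is a sum of at most $N(\la)$ lengths below $\la$, so $m_i\le\la N(\la)$. Also, the corresponding intervals $I_w$ have lengths in $[\la,\la/\alf_i)$. Those containing a given point are nested, and shrink by a factor of $\theta$ or less at each step, so there are at most $k_i:=1+\log\alf_i/\log\theta$ of them. Their total length is therefore at most $k_i$, and so $m_i\le\alf_ik_i$.

Since $\sum_i\alf_ik_i=1+H/\log(1/\theta)<\infty$, there is a finite set $F\subset\cali$, independent of $\la$, with $\sum_{i\notin F}\alf_ik_i\le\frac12$. Using the first bound on $F$ and the second off $F$ gives $1\le|F|\,\la N(\la)+\frac12$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:ratio}
For each $i\in\cali$, we have $N(\la/\alf_i)/N(\la)\to\alf_i$ as $\laz$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
Let $f_i(w)$ be the proportion of the letters of $w$ that equal $i$, with $f_i(\emptyset)=0$. The set $A_\la$ is closed under rearranging the letters of a word. So, among its words with $n$ letters, as many have $i$ in position $k$ as in position $1$. Average over $1\le k\le n$ and sum over $n$. Since $N(\la/\alf_i)$ counts the words of $A_\la$ that begin with $i$, we obtain
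\begin{equation}\label{eq:symmetry}
N(\la/\alf_i)=\sum_{w\in A_\la}f_i(w).
\end{equation}
Put $d(w)=(f_i(w)-\alf_i)^4$. By \eqref{eq:symmetry}, the convexity of $x^4$ and Lemma \ref{lem:lower},
\begin{equation}\label{eq:convexity}
\left(\frac{N(\la/\alf_i)}{N(\la)}-\alf_i\right)^{4}
\le\frac1{N(\la)}\sum_{w\in A_\la}d(w)
\le\frac1c\sum_{\text{all }w}\min(\la,\alf_w)\,d(w).
\end{equation}
For $n\ge1$, the weights $\alf_w$ form a product probability measure on $\cali^n$. Under it, $n(f_i(w)-\alf_i)$ is a sum of $n$ independent copies of a variable $\xi$ with $\EE\xi=0$ and $|\xi|\le1$. Expanding the fourth power,
\[
\sum_{w\in\cali^n}\alf_w\,d(w)=\frac{n\,\EE\xi^4+3n(n-1)(\EE\xi^2)^2}{n^4}\le\frac3{n^2}.
\]
Hence $\sum_w\alf_wd(w)<\infty$, and by dominated convergence the right hand side of \eqref{eq:convexity} tends to $0$ as $\laz$.
\end{proof}

\begin{exam}
For $\alf_1=\frac13$ and $\alf_2=\frac23$ we have $A_{2/9}=\{\emptyset,1,2,12,21,22,222\}$. Two of these words begin with $1$, and the frequencies of $1$ add up to $1+\frac12+\frac12=2$, as \eqref{eq:symmetry} asserts.
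\end{exam}

It remains to pack an arbitrary interval with intervals $I_v$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:points} and \ref{lem:ratio} give $|X_\la|\sim(1-\beta)N(\la)$, with $\beta<1$. For any word $v$, the map $T_v$ sends $X_{\la/\alf_v}$ injectively into $X_\la\cap I_v$. Applying Lemma \ref{lem:ratio} once for each letter of $v$, we get
\[
\mu_\la(I_v)\ge\frac{|X_{\la/\alf_v}|}{|X_\la|}\sim\frac{N(\la/\alf_v)}{N(\la)}\to\alf_v\qquad(\laz).
\]
Given an interval $J\subset[0,1]$ and $n\ge1$, the intervals $I_v\subset J$ with $v\in\cali^n$ are disjoint, and cover almost every point of $J$ farther than $\theta^n$ from its ends. Summing over finitely many of them and taking the supremum yields
\[
\liminf_{\laz}\mu_\la(J)\ge\|J\|-2\theta^n.
\]
Letting $n\to\infty$ gives $\liminf\mu_\la(J)\ge\|J\|$. The same bound for the at most two intervals forming $[0,1]\setminus J$ gives $\limsup\mu_\la(J)\le\|J\|$.
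\end{proof}

\section{Discrepancy estimates}

Rates of convergence were obtained for finite partitions by Drmota and Infusino \cite{drmota}, and for infinite ones in \cite{ps}, assuming that
\begin{equation}\label{eq:moment}
M:=\sum_{i\in\cali}\alf_i^{1-\eps}<\infty\quad\text{for some }\eps\in(0,1).
\end{equation}
When the $\alf_i$ are all powers of one number, \cite[Theorem 2]{ps} bounds the discrepancy by a power of $\la$. Otherwise, \cite[Theorem 3]{ps} uses Mellin transforms to obtain $O((\log(1/\la))^{-P})$ for certain $P<1/8$, under a Diophantine condition on a ratio $\log\alf_j/\log\alf_k$. The identity \eqref{eq:symmetry} improves on the second of these results.

\begin{thm}\label{thm:disc}
If \eqref{eq:moment} holds, then, with the supremum taken over intervals,
\[
\sup_{J\subset[0,1]}\big|\mu_\la(J)-\|J\|\big|=O\big((\log(1/\la))^{-1/2}\big)\qquad(\laz).
\]
\end{thm}

For $\la\in(0,1]$, write $t=\log(1/\la)$ and $h(\la)=e^t(1+t)^{-1/2}\ge1$. For $S\subset\cali$, let $\alf_S=\sum_{i\in S}\alf_i$ and
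\[
E_S(\la)=\sum_{i\in S}N(\la/\alf_i)-\alf_SN(\la).
\]
We first make Lemma \ref{lem:ratio} quantitative. We use Doob's inequality \cite[\S4.4]{durrett}: partial sums $Y_n$ of independent centred square-integrable variables satisfy $\EE\max_{n\le m}Y_n^2\le4\,\EE Y_m^2$.

\begin{lem}\label{lem:quant}
If \eqref{eq:moment} holds, then $E_S(\la)=O(h(\la))$, uniformly in $S\subset\cali$ and $\la\in(0,1]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:quant}]
Since $|E_S(\la)|\le N(\la)$, we may assume $t\ge1$. With $f_S=\sum_{i\in S}f_i$, the identity \eqref{eq:symmetry} gives
\[
|E_S(\la)|\le\sum_{w\in A_\la}|f_S(w)-\alf_S|.
\]
As $M>1$, we can define $\delta>0$ by $M^\delta=e^{\eps/2}$. Every $w\in A_\la$ has $(\alf_w/\la)^{1-\eps}\ge1$, so the words with at most $\delta t$ letters contribute at most
\[
\la^{\eps-1}\sum_{0\le n\le\delta t}M^n=O(\la^{\eps/2-1})=O(h(\la)).
\]

For $w\in\cali^n$ put $Y(w)=n(f_S(w)-\alf_S)$. The remaining words contribute at most $(\delta t)^{-1}\sum_{w\in A_\la}|Y(w)|$. Choose letters independently with probabilities $\alf_i$, and let $w_n$ be the word formed by the first $n$ of them. Then $w_n\in A_\la$ only if $n\le m:=\lfloor t/\log(1/\theta)\rfloor$, and for such words the numbers $\la/\alf_{w_n}$ add up to at most $1+\theta+\theta^2+\cdots$. By Doob's inequality,
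\[
\la\sum_{w\in A_\la}|Y(w)|
=\EE\sum_{n:\,w_n\in A_\la}\frac{\la}{\alf_{w_n}}|Y(w_n)|
\le\frac{\EE\max_{n\le m}|Y(w_n)|}{1-\theta}
\le\frac{2\sqrt m}{1-\theta}.
\]
So these words contribute $O(\la^{-1}t^{-1/2})=O(h(\la))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
For $b\in(0,1]$, let
\[
R_\la(b)=|\{w\in A_\la:T_w(0)<b\}|-bN(\la),
\]
which vanishes for $\la>1$. Let $S=\{i:I_i\subset[0,b)\}$. At most one further interval $I_j$ meets $[0,b)$, and in that case $b=T_j(b')=\alf_S+\alf_jb'$ for some $b'\in(0,1)$. Sorting words by their first letter gives, for $\la\le1$,
\[
R_\la(b)=1+E_S(\la)+b'E_{\{j\}}(\la)+R_{\la/\alf_j}(b'),
\]
where the last two terms are absent if there is no such $j$. By Lemma \ref{lem:quant}, the first three terms are $O(h(\la))$. The derivative of $\log h$ with respect to $t$ is at least $\frac12$, so $h(\la/\alf_j)\le\sqrt\theta\,h(\la)$ whenever $\la/\alf_j\le1$. Iterating the identity, which terminates after finitely many steps, and summing a geometric series, we find $R_\la(b)=O(h(\la))$ uniformly in $b$. By Lemma \ref{lem:points},
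\[
|X_\la\cap[0,b)|-b|X_\la|=R_\la(b)-R_{\la/\beta}(b)=O(h(\la)).
\]
Since \eqref{eq:moment} implies $H<\infty$, Section 3 gives $|X_\la|\sim(1-\beta)N(\la)\ge(1-\beta)c/\la$. Dividing by $|X_\la|$ proves the estimate for $J=[0,b)$. Up to its endpoints, any other interval is one of these or a difference of two of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adler-flatto} R. L. Adler and L. Flatto, Uniform distribution of Kakutani's interval splitting procedure, \textit{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 38 (1977), 253--259.

\bibitem{blackwell} D. Blackwell, A renewal theorem, \textit{Duke Math. J.} 15 (1948), 145--150.

\bibitem{drmota} M. Drmota and M. Infusino, On the discrepancy of some generalized Kakutani's sequences of partitions, \textit{Unif. Distrib. Theory} 7 (2012), 75--104.

\bibitem{durrett} R. Durrett, \textit{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

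\bibitem{efp} P. Erd\H os, W. Feller and H. Pollard, A property of power series with positive coefficients, \textit{Bull. Amer. Math. Soc.} 55 (1949), 201--204.

\bibitem{hewitt-savage} E. Hewitt and L. J. Savage, Symmetric measures on Cartesian products, \textit{Trans. Amer. Math. Soc.} 80 (1955), 470--501.

\bibitem{kakutani} S. Kakutani, A problem of equidistribution on the unit interval $[0,1]$, in \textit{Measure Theory (Oberwolfach, 1975)}, Lecture Notes in Math. 541, Springer, 1976, 369--375.

\bibitem{kifer} Y. Kifer, Large deviations, averaging and periodic orbits of dynamical systems, \textit{Comm. Math. Phys.} 162 (1994), 33--46.

\bibitem{ps} M. Pollicott and B. Sewell, An infinite interval version of the $\alpha$-Kakutani equidistribution problem, arXiv:2103.10235 (2021).

\bibitem{smilansky} Y. Smilansky, Uniform distribution of Kakutani partitions generated by substitution schemes, \textit{Israel J. Math.} 240 (2020), 667--710.

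\bibitem{volcic} A. \volcic, A generalization of Kakutani's splitting procedure, \textit{Ann. Mat. Pura Appl.} 190 (2011), 45--54.

\bibitem{weyl} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins, \textit{Math. Ann.} 77 (1916), 313--352.

\end{thebibliography}

\end{document}
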